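\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ca}{\mathfrak a}
\newcommand{\OF}{\mathfrak o}
\newcommand{\p}{\mathfrak p}
\newcommand{\Xc}{\mathfrak X}
\newcommand{\Wh}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\bs}{\backslash}

\begin{document}

\title{On the order of vanishing of $\GL(n)$ newforms at cusps}
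\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corbett and Saha computed the least order of vanishing of a $\GL(2)$ newform among the cusps of a given denominator, and found that it divides $24$. We extend their formula to newforms on $\GL(n)$ of arbitrary level, central character and infinity type, at the cusps coming from $\mathbb P^{n-1}(\Q)$. For $n\ge3$ the formula holds at each individual cusp, with no rationality hypothesis. The order of vanishing then divides $n!$, and every divisor of $n!$ occurs. For additive twists of the standard $L$-function we prove a similar result, in which the optimal constant is Minkowski's number $M(n)$; here $M(2)=24$.

The main input is local. We determine exactly where the support of a translated Whittaker newvector of $\GL_n(F)$ begins, for every generic representation and in every residue characteristic.
\end{abstract}

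\maketitle

\section{Introduction}

Let $f$ be a holomorphic newform of level $N$, let $\ca$ be a cusp of $X_0(N)$, and let $e_f(\ca)$ be the index of the first non-zero Fourier coefficient of $f$ at $\ca$. If $f$ belongs to an elliptic curve, this is the ramification index of the modular parametrization, and Brunault \cite{Br} observed numerically that it divides $24$. Corbett and Saha \cite{CS} proved this. For any holomorphic newform they found a product formula for the minimum $e_f(L)$ of $e_f(\ca)$ over the cusps of denominator $L$, from which $e_f(L)\mid24$. They pass to individual cusps under a hypothesis on the coefficient field of $f$, and give examples showing that it cannot be omitted.

In this paper we treat the same problem in every rank. Let $n\ge2$, let $\pi=\otimes_v\pi_v$ be a unitary cuspidal automorphic representation of $\GL_n(\A)$ of conductor $N$, and let $f$ be a newform in $\pi$, viewed as a function on $\GL_n(\R)$. By a \emph{cusp} we mean an orbit of $\Gamma_0(N)$ on $\mathbb P^{n-1}(\Q)$. If $\ca$ is represented by the last row $(x_1,\dots,x_n)$ of $\sigma\in\SL_n(\Z)$, its \emph{denominator} is $L=\gcd(x_1,\dots,x_{n-1},N)$. The Fourier expansion of $f$ at $\ca$, recalled in \S\ref{s:fourier}, reads
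\begin{equation}\label{e:fourier}
f(\sigma^{-1}g)=\sum_{\xi\in N_{n-1}(\Q)\bs\GL_{n-1}(\Q)}a_f(\xi;\ca)\,W_\infty\left(\begin{pmatrix}\xi&\\&1\end{pmatrix}g\right).
\end{equation}
We ask for the least value of $|\det\xi|$ that occurs.

As for $n=2$, we measure it against a width. Let $u$ be the degree of $L(s,\pi_p)^{-1}$ in $p^{-s}$. The Langlands parameter of $\pi_p$ has $n$ upper ramification breaks, at least $u$ of which are zero. Discard $u$ zeros and call the others $b_1,\dots,b_{n-u}$, so that $v_p(N)=\sum_i(1+b_i)$. For integers $l\ge0$ and $Q\ge1$ put
\begin{equation}\label{e:width}
d_{\pi_p}(l)=ul+\sum_{i=1}^{n-u}(l-1-b_i)^+,\qquad \delta_\pi(Q)=\prod_pp^{d_{\pi_p}(v_p(Q))},\qquad\delta(\ca)=\delta_\pi(N/L).
\end{equation}
For $n=2$ this is the integer $\delta(\ca)$ of \cite{CS} (Example \ref{ex:two}). In general it depends on the breaks; if all ramified $\pi_p$ are supercuspidal, it equals $N^{n-1}/\gcd(N^{n-1},L^n)$. Define
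\[
e_f(\ca)=\delta(\ca)\min\{|\det\xi|:a_f(\xi;\ca)\ne0\},\qquad e_f(L)=\min_{\ca\text{ of denominator }L}e_f(\ca).
\]

\begin{theorem}\label{t:main}
Let $n\ge3$. For every newform $f$ on $\GL_n$ and every cusp $\ca$, the number $e_f(\ca)$ is an integer dividing $n!$. Conversely, every positive divisor of $n!$ equals $e_f(\ca)$ for some $f$ and $\ca$.
\end{theorem}

We deduce this from an exact formula, whose case $n=2$ is \cite[Theorem 1.2]{CS}. Write $a(\cdot)$ for the conductor exponent and $\Sw(\cdot)$ for the Swan exponent.

\begin{theorem}\label{t:main2}
Let $n\ge2$, $L\mid N$ and $l_p=v_p(N/L)$. Then
\[
e_f(L)=\prod_pp^{e_{\pi_p}(l_p)},
\]
where $e_{\pi_p}(0)=0$ and, for $l\ge1$, the non-negative integer $e_{\pi_p}(l)$ is given by
\begin{equation}\label{e:formula}
e_{\pi_p}(l)=d_{\pi_p}(l)-\max_\tau\big\{\Sw(\pi_p\times\tau)-(n-1)\Sw(\pi_p)+u\,(l-\Sw(\tau))\big\}.
\end{equation}
Here $\tau$ runs over the irreducible generic representations of $\GL_{n-1}(\Q_p)$ with $a(\tau)\le l$, subject also to $\Sw(\tau)\ge l-n+1$ when $u=0$.

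If $n\ge3$, then $e_f(\ca)=e_f(L)$ for \emph{every} cusp $\ca$ of denominator $L$.
\end{theorem}

For $n\ge3$, Theorem \ref{t:local} evaluates \eqref{e:formula} in terms of character twists alone if $p^2>n$, or if $1+b_i\ge v_p(n!)$ for all $i$. In particular this covers all of $\GL_3$. It also gives a criterion, valid in all cases, for $p$ to divide $e_f(\ca)$. Example \ref{ex:five} shows that the formula in terms of character twists fails in general.

There is a second way to generalise $e_f(L)$. For $n=2$, the expansions at the cusps appear on the dual side of the functional equations of the additive twists of $L(s,\pi)=\sum_m\lambda(m)m^{-s}$. For any $n$, any $Q\ge1$ and $b$ prime to $Q$, put
\[
L^\pm(s,b/Q)=\sum_{m\ge1}\lambda(m)\big(e^{2\pi imb/Q}\pm e^{-2\pi imb/Q}\big)m^{-s}.
\]
These series continue meromorphically, and for $\operatorname{Re}s\ll0$ they have expansions
\begin{equation}\label{e:dual}
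L^\pm(s,b/Q)=\gamma^\pm_\infty(s)\sum_{\xi\in\Q_{>0}}B^\pm(\xi;b/Q)\,\xi^{s-1},
\end{equation}
where $\gamma_\infty^+$ and $\gamma_\infty^-$ are the gamma factors of $\pi_\infty$ and $\mathrm{sgn}\cdot\pi_\infty$. Let
\[
M(n)=\prod_pp^{\sum_{j\ge0}\lfloor n/((p-1)p^j)\rfloor}
\]
be Minkowski's bound for the orders of the finite subgroups of $\GL_n(\Q)$. Thus $M(2)=24$, $M(3)=48$ and $M(4)=5760$.

\begin{theorem}\label{t:mink}
Let $n\ge2$ and $Q\ge1$. The least $\xi$ such that $B^\pm(\xi;b/Q)\ne0$ for some $b$ and some sign is $e/(N\delta_\pi(Q))$, where $e$ is an integer dividing $M(n)$. Every positive divisor of $M(n)$ occurs for some $\pi$ and $Q$.
\end{theorem}

The reduction to a local problem follows \cite{CS}, where the local tool is Saha's ``basic identity'' \cite{Sa}. The role of conductors of twists already appears in \cite{NPS}. Our version of the basic identity, Proposition \ref{p:basic}, comes from comparing the functional equations for $\GL_n\times\GL_{n-1}$ and $\GL_{n-1}\times\GL_{n-1}$. Related zeta integrals of newvectors occur in the study of test vectors \cite{BKL,Kim}. We then show that the drop in the conductor under a character twist is the valuation of a value of a monic polynomial of degree at most $n$. The constants $n!$ and $M(n)$ arise as the classical bounds of P\'olya and Bhargava \cite{Po,Bh} for the fixed divisor of such a polynomial, on $\Z_p$ and on $\Z_p^\times$ respectively.

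Since \cite{CS}, the sizes and $p$-adic valuations of the Fourier coefficients at cusps have been studied for $\GL_2$ in \cite{As} and \cite{CNS}. For $\GL_n$ the closest work we know is Corbett's. He computed conductors of character twists in \cite{C1}. In \cite{C2} he bounded the support of the dual sum in the Voronoi formula, and evaluated the local transforms for a class of twist-minimal representations. Theorem \ref{t:mink} is a sharp support statement of this kind for newforms. We do not treat the cusps attached to other parabolic subgroups, and for $n=2$ we add nothing about individual cusps.

\subsection*{Notations}
We write $x^+=\max(x,0)$ and $\eta_m=(0,\dots,0,1)\in\Z^m$. The group $N_m\subset\GL_m$ consists of the upper unipotent matrices, and $\GL_{m-1}$ is embedded in $\GL_m$ by $g\mapsto\diag(g,1)$. The group $\Gamma_0(N)\subset\SL_n(\Z)$ consists of the matrices with last row $\equiv(0,\dots,0,*)\bmod N$. The symbol $\doteq$ means equality up to a non-zero factor independent of the variables $s$, $g$, $y$, $z$.

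\section{Local computations}

\subsection{Notations and background}

Let $F$ be a finite extension of $\Q_p$, with ring of integers $\OF$, maximal ideal $\p=\varpi\OF$, residue field of order $q$ and valuation $v$. We extend $v$ to $\bar F$. Fix an additive character $\psi$ of conductor $\OF$ and put $X=q^{-s}$. Let $G_m=\GL_m(F)$ and $K_m=\GL_m(\OF)$, and let $K_m(l)\subset K_m$ be the subgroup with last row $\equiv\eta_m\bmod\p^l$. All representations of $G_m$ are irreducible, admissible and generic. For such a $\tau$ let $E_\tau(X)=L(s,\tau)^{-1}$ and $u(\tau)=\deg E_\tau$.

\subsubsection{Newvectors}
The space of $K_m(l)$-fixed vectors in $\tau$ is zero for $l<a(\tau)$, and has dimension $\binom{l-a(\tau)+m-1}{m-1}$ otherwise \cite{JPSS1,Ja,Re}. Let $W_\tau$ be the $K_m(a(\tau))$-fixed vector of the Whittaker model $\Wh(\tau,\psi^{\pm1})$ with $W_\tau(1)=1$. For a Whittaker function $W$ and $\lambda\in\Z^m$ put
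\[
W[\lambda]=\delta_B^{-1/2}(\varpi^\lambda)W(\varpi^\lambda),\qquad\varpi^\lambda=\diag(\varpi^{\lambda_1},\dots,\varpi^{\lambda_m}),
\]
where $\delta_B$ is the modulus character of the Borel subgroup. Write $E_\tau(X)=\prod_{i=1}^m(1-\alpha_iX)$. If $\lambda_m=0$, then by \cite[Theorem 4.1]{Mi} (see also \cite{Ma})
\begin{equation}\label{e:shintani}
W_\tau[\lambda]=s_\lambda(\alpha)\ \text{ if }\lambda_1\ge\dots\ge\lambda_m,\qquad W_\tau[\lambda]=0\ \text{ otherwise},
\end{equation}
where $s_\lambda$ is the Schur function. For $y\in\C^m$ with all $|y_j|=1$, let $\pi_y$ be the unramified representation with Satake parameter $y$, and let $W_y=W_{\pi_y}$. For $W_y$, formula \eqref{e:shintani} is Shintani's and holds for all $\lambda$.

\subsubsection{Zeta integrals}
Let $\tilde W(g)=W(w\,{}^tg^{-1})$, where $w$ is the antidiagonal permutation matrix. Let $\tau$ be a representation of $G_m$, let $V\in\Wh(\tau,\psi^{-1})$, and let $W\in\Wh(\pi,\psi)$. According as $\pi$ is a representation of $G_{m+1}$ or of $G_m$, put
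\begin{align*}
\Psi(s,W,V)&=\int_{N_m\bs G_m}W(g)V(g)|\det g|^{s-1/2}dg,\\
\Psi(s,W,V,\varphi)&=\int_{N_m\bs G_m}W(g)V(g)\varphi(\eta_mg)|\det g|^sdg,
\end{align*}
where $\varphi$ is a Schwartz function on $F^m$. By \cite[Theorem 2.7]{JPSS2} these lie in $L(s,\pi\times\tau)\C[X^{\pm1}]$. Moreover, replacing $(s,W,V,\varphi)$ by $(1-s,\tilde W,\tilde V,\hat\varphi)$ multiplies them by $\gamma(s,\pi\times\tau,\psi)$, up to a sign depending only on $\tau$ and the ranks.

We use two further facts. First, an element of a Whittaker model of $G_m$ that vanishes on $G_{m-1}$ is zero \cite{BZ}. Second, Whittaker models are \emph{complete} \cite[Lemme 3.2]{JPSS1}: if $\Phi\in C_c^\infty(N_m\bs G_m,\psi)$ and $\int_{N_m\bs G_m}\Phi V=0$ for all $\tau$ and all $V\in\Wh(\tau,\psi^{-1})$, then $\Phi=0$.

\subsubsection{Breaks and conductors}\label{s:breaks}
Let $\rho_\tau$ be the semisimple representation of the Weil group underlying the Langlands parameter of $\tau$. Then $\Sw(\tau)=\Sw(\rho_\tau)\in\Z$ is the sum of its breaks, and $\Sw(\pi\times\tau)=\Sw(\rho_\pi\otimes\rho_\tau)$. An irreducible representation $\varsigma$ of the Weil group has a single break $\br(\varsigma)\in\Q_{\ge0}$, of multiplicity $\dim\varsigma$; for a character it is $(a(\varsigma)-1)^+$. The breaks of $\varsigma\otimes\varsigma'$ are at most $\max(\br\varsigma,\br\varsigma')$, and all equal this maximum if $\br\varsigma\ne\br\varsigma'$ \cite[Chapter 1]{Ka}.

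The local Langlands correspondence preserves $L$- and $\varepsilon$-factors of pairs \cite{HT,He1}. Hence, for $\tau$ on $G_m$, the representation $\rho_\tau$ contains $u(\tau)$ unramified characters, and its breaks $t_1,\dots,t_m$ satisfy
\begin{equation}\label{e:cond}
a(\tau)+u(\tau)=m+\Sw(\tau),\qquad\sum_{t_j>0}(1+t_j)\le a(\tau).
\end{equation}
The first identity also holds for pairs. So for $\pi$ on $G_n$, the gamma factor, as a rational function of $X$, satisfies
\begin{equation}\label{e:gammaorder}
\ord_{X=0}\gamma(s,\pi\times\tau,\psi)=\deg\gamma(s,\pi\times\tau,\psi)=nm+\Sw(\pi\times\tau).
\end{equation}
Finally, $L(s,\pi_y\times\tau)=\prod_jE_\tau(y_jX)^{-1}$ and
\begin{equation}\label{e:gammay}
\gamma(s,\pi_y\times\tau,\psi)\doteq\prod_j\frac{(y_jX)^{a(\tau)}E_\tau(y_jX)}{E_{\tilde\tau}(1/(qy_jX))}.
\end{equation}

\subsection{The vanishing index}

Fix a representation $\pi$ of $G_n$, $n\ge2$, and put
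\[
r=n-1,\qquad c=a(\pi),\qquad u=u(\pi).
\]
Let $\rho$ be obtained from $\rho_\pi$ by removing $u$ unramified characters. Its breaks are $b_1,\dots,b_{n-u}$, and $d_\pi(l)$ is defined by \eqref{e:width}. For $0\le l\le c$ put
\[
W^{(l)}(g)=W_\pi(g\bar n_l),\qquad\bar n_l=\begin{pmatrix}1_r&0\\\varpi^{c-l}\eta_r&1\end{pmatrix}.
\]
Since $\bar n_l^{-1}K_r(l)\bar n_l\subset K_n(c)$, this function is right $K_r(l)$-invariant. By smoothness, it vanishes on $\varpi^\lambda K_r$ ($\lambda\in\Z^r$) unless $\lambda_r$ and all $\lambda_i-\lambda_{i+1}$ exceed some constant. So $v(\det g)$ is bounded below on its support in $G_r$, and the part of that support with $v(\det g)$ fixed is compact modulo $N_r$.

\begin{defn}
For $0\le l\le c$, the \emph{vanishing index} of $\pi$ is
\[
e_\pi(l)=d_\pi(l)+\min\{v(\det g):g\in G_r,\ W^{(l)}(g)\ne0\}.
\]
\end{defn}

For $n=2$ this is the index of \cite{CS}, whose $l$ is our $c-l$. By \eqref{e:shintani} we have $e_\pi(0)=0$.

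For any $l\ge1$ write $k=l-1$. Let $\T$ be the set of representations $\tau$ of $G_r$ such that $a(\tau)\le l$ and, if $u=0$, also $\Sw(\tau)\ge l-r$. Put
\begin{equation}\label{e:Delta}
\Delta(\tau)=\sum_i(k-b_i)^+-\big(\Sw(\rho\otimes\rho_\tau)-r\Sw(\rho)\big).
\end{equation}
Since $\Sw(\pi\times\tau)=\Sw(\rho\otimes\rho_\tau)+u\Sw(\tau)$, this is $d_\pi(l)$ minus the expression in braces in \eqref{e:formula}.

Let $\Xc_k$ be the group of characters $\mu$ of $F^\times$ with $\Sw(\mu)\le k$ that are trivial on $\varpi$ and on the $(q-1)$-th roots of unity. It has order $q^k$. For $\mu\in\Xc_k$ we abbreviate $\Delta(\mu\boxplus1\boxplus\dots\boxplus1)$ to $\Delta(\mu)$. Twisting by $\mu$ does not change $\max(k,\br\varsigma)$, so
\begin{equation}\label{e:Deltamu}
\Delta(\mu)=\sum_i\max(k,b_i)-\Sw(\rho\otimes\mu)=\sum_i(k-b_i(\mu))^+,
\end{equation}
where the $b_i(\mu)$ are the breaks of $\rho\otimes\mu$. Set
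\[
\Delta_{\min}=\min_{\mu\in\Xc_k}\Delta(\mu),\qquad\kappa=\min_{\mu\in\Xc_k}\sum_i\min\big(1,(k-b_i(\mu))^+\big),\qquad\nu_q(m)=\sum_{j\ge1}\Big\lfloor\frac m{q^j}\Big\rfloor.
\]

\begin{theorem}\label{t:local}
Let $1\le l\le c$. Then
\begin{equation}\label{e:local}
e_\pi(l)=\min_{\tau\in\T}\Delta(\tau)\ge\kappa\ge0.
\end{equation}
If $n\ge3$, the following also hold.
\begin{enumerate}
\item We have $e_\pi(l)\le\Delta_{\min}\le\nu_q(n)$.
\item If $\kappa<q$, which is automatic when $q^2>n$, then $e_\pi(l)=\Delta_{\min}=\kappa$. In particular, $e_\pi(l)=0$ if and only if $\kappa=0$.
\item If $1+b_i\ge\nu_q(n)$ for all $i$, then $e_\pi(l)=\Delta_{\min}$.
\end{enumerate}
\end{theorem}

\subsection{The proof of Theorem \ref{t:local}}

Let $1\le l\le c$. Then $\pi$ is ramified, so $u\le r$. The coefficient of $X^t$ in $\Psi(s,W^{(l)},V)$ is $q^{t/2}$ times the integral of $W^{(l)}V$ over $v(\det g)=t$. Completeness therefore gives
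\begin{equation}\label{e:spectral}
e_\pi(l)=d_\pi(l)+\min_{\tau,V}\ \ord_{X=0}\Psi(s,W^{(l)},V).
\end{equation}
By averaging, we may restrict to $K_r(l)$-invariant $V$, and hence to $\tau$ with $a(\tau)\le l$. For these, \eqref{e:cond} gives $\Sw(\tau)\le k$. Fix such a $\tau$, put $h=l-a(\tau)$, and let $\mathcal V=\Wh(\tau,\psi^{-1})^{K_r(l)}$.

\subsubsection{Oldforms}
The following lemma is a form of the oldform theory of \cite{JPSS1,Re}. In it and in the next lemma, $\sum'$ runs over $\lambda_1\ge\dots\ge\lambda_r=0$.

\begin{lemma}\label{l:old}
The map
\[
V\longmapsto Q_V=\prod_{j=1}^{r-1}E_\tau(y_j)\ \sideset{}{'}\sum_\lambda V[\lambda]\,s_\lambda(y_1,\dots,y_{r-1})
\]
is an isomorphism from $\mathcal V$ onto the space of symmetric polynomials of degree at most $h$ in each variable.
\end{lemma}

\begin{proof}
This is clear for $r=1$, so let $r\ge2$. By the Iwasawa decomposition, $Q_V(yX)\doteq\Psi(s,V,W_y)/L(s,\tau\times\pi_y)$. The function $\tilde V$ is invariant under the transpose of $K_r(l)$. So for $\lambda\in\Z^{r-1}$ we have $\tilde V(\varpi^\lambda)=0$ unless $\lambda_1\ge\dots\ge\lambda_{r-1}\ge-l$. Hence $\Psi(1-s,\tilde V,\tilde W_y)$ is $\prod_j(y_jX)^l$ times a power series in the $1/(y_jX)$. The functional equation and \eqref{e:gammay} give
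\[
Q_V(yX)\doteq\Psi(1-s,\tilde V,\tilde W_y)\prod_j(y_jX)^{-a(\tau)}E_{\tilde\tau}(1/(qy_jX)).
\]
For each unitary $y$, both sides are Laurent polynomials in $X$. Comparing coefficients, we find that $Q_V$ has degree at most $h$ in each variable.

If $Q_V=0$, then $V$ vanishes on $G_{r-1}$, so $V=0$. Both spaces have dimension $\binom{h+r-1}{r-1}$.
\end{proof}

We need the same generating series with one more variable:
\[
R_V=\prod_{j=1}^{r}E_\tau(y_j)\ \sideset{}{'}\sum_\lambda V[\lambda]\,s_\lambda(y_1,\dots,y_r).
\]

\begin{lemma}\label{l:minor}
We have $R_V=\sum R_{V,\lambda}s_\lambda$, summed over $h\ge\lambda_1\ge\dots\ge\lambda_r\ge0$. Let $\lambda^\circ=(h,\dots,h,0,\dots,0)$, with $u$ entries in the second block. Then $R_{V,\lambda^\circ}\ne0$ for some $V\in\mathcal V$ if and only if $\tau\in\T$.
\end{lemma}

\begin{proof}
For power series $f_1,\dots,f_m$ in $T$, put $[f_1,\dots,f_m]=\det(f_i(y_j))/\det(y_j^{m-i})$. The coefficient of $s_\lambda$ in it is the minor formed by the coefficients of the $f_i$ in the degrees $\lambda_j+m-j$. The linear map $s_\lambda(y_1,\dots,y_{r-1})\mapsto s_\lambda(y_1,\dots,y_r)$ sends $[f_1,\dots,f_{r-1}]$ to $[Tf_1,\dots,Tf_{r-1},1]$, as one checks on monomials.

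By Lemma \ref{l:old}, the space of the $Q_V$ is spanned by the $[f_1,\dots,f_{r-1}]$ with $\deg f_i\le h+r-2$. Apply the above map to $[f_1/E_\tau,\dots,f_{r-1}/E_\tau]$ and multiply by $\prod_{j=1}^rE_\tau(y_j)$. It follows that the space of the $R_V$ is spanned by
\[
[p_1,\dots,p_{r-1},E_\tau],\qquad p_i(0)=0,\quad\deg p_i\le h+r-1.
\]
Also $\deg E_\tau=r+\Sw(\tau)-a(\tau)\le h+r-1$. This proves the first assertion.

The degrees attached to $\lambda^\circ$ form the set $J=\{0,\dots,u-1\}\cup\{h+u,\dots,h+r-1\}$. If $E_\tau$ has no term of degree in $J$, the minor is always zero. Otherwise choose such a degree $j_0$, taking $j_0=0$ if $0\in J$. Taking for the $p_i$ the monomials $T^j$ with $j\in J\setminus\{j_0\}$ gives a non-zero minor. If $u\ge1$, we are in the second case because $E_\tau(0)=1$. If $u=0$, we are in it exactly when $\deg E_\tau\ge h$, that is, when $\Sw(\tau)\ge l-r$.
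\end{proof}

\subsubsection{The basic identity}
Define the polynomial
\begin{equation}\label{e:Rstar}
R_V^*(z)=(z_1\cdots z_r)^hR_V\Big(\frac1{qz_1},\dots,\frac1{qz_r}\Big)=\sum_\lambda q^{-|\lambda|}R_{V,\lambda}\,s_{(h-\lambda_r,\dots,h-\lambda_1)}(z).
\end{equation}
Write $E_{\tilde\pi}(X)=\prod_{j=1}^r(1-\beta_jX)$. Exactly $u$ of the $\beta_j$ are non-zero.

\begin{proposition}\label{p:basic}
For $V\in\mathcal V$ we have
\[
\gamma(s,\pi\times\tau,\psi)\,\Psi(s,W^{(l)},V)\doteq X^{rc}\,\frac{R_V^*(\beta/(qX))}{\prod_jE_{\tilde\tau}(\beta_j/(qX))}.
\]
\end{proposition}

\begin{proof}
Consider the formal power series
\[
Z(z)=\sum_{\lambda_1\ge\dots\ge\lambda_r\ge0}s_\lambda(z)\,\delta_B^{-1/2}(\varpi^\lambda)\int_{K_r}\tilde V(\varpi^\lambda g)\,\psi(\varpi^{\lambda_r-l}g_{rr})\,dg.
\]
The function $\widetilde{W_\pi}$ is fixed by the transpose of $K_n(c)$, which is the conjugate of $K_n(c)$ by $\diag(\varpi^c1_r,1)$. By uniqueness of the newvector, $\widetilde{W_\pi}$ is a multiple of the right translate of $W_{\tilde\pi}\in\Wh(\tilde\pi,\psi^{-1})$ by this matrix. For $g\in G_r$ it follows that
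\[
\widetilde{W^{(l)}}(g)=\widetilde{W_\pi}(g\,{}^t\bar n_l^{-1})\doteq\psi(\varpi^{c-l}g_{rr})\,W_{\tilde\pi}(\diag(\varpi^cg,1)).
\]
Substitute $g\mapsto\varpi^{-c}g$ in the dual integral and use \eqref{e:shintani}. This gives
\begin{equation}\label{e:first}
\gamma(s,\pi\times\tau,\psi)\,\Psi(s,W^{(l)},V)\doteq\Psi(1-s,\widetilde{W^{(l)}},\tilde V)\doteq X^{rc}Z(\beta/(qX)).
\end{equation}

To compute $Z$, let $\varphi$ be the characteristic function of $\varpi^{-l}\eta_r+\OF^r$. Then $\hat\varphi(x)=\psi(\varpi^{-l}x_r)\mathbf 1_{\OF^r}(x)$, so for unitary $y\in\C^r$,
\[
\Psi(1-s,\tilde W_y,\tilde V,\hat\varphi)\doteq Z(z),\qquad z_j=1/(qy_jX).
\]
For $g\in K_r$ we have $\varphi(\eta_r\varpi^\lambda g)\ne0$ exactly when $\lambda_r=-l$ and $g\in K_r(l)$. Hence
\[
\Psi(s,W_y,V,\varphi)\doteq R_V(yX)\prod_j(y_jX)^{-l}E_\tau(y_jX)^{-1}.
\]
The functional equation for $G_r\times G_r$ and \eqref{e:gammay} now give $Z(z)\prod_jE_{\tilde\tau}(z_j)\doteq R_V^*(z)$. This holds for every unitary $y$ as an identity of power series in $1/X$, so it is an identity of formal power series in $z$. We may therefore put $z=\beta/(qX)$, even if some $\beta_j$ vanish, and insert the result in \eqref{e:first}.
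\end{proof}

A Schur polynomial vanishes at $\beta$ if its partition has more than $u$ non-zero parts. So by \eqref{e:Rstar}, $R_V^*(\beta/(qX))$ is a polynomial in $1/X$ of degree at most $uh$, and its coefficient of $X^{-uh}$ is a non-zero multiple of $R_{V,\lambda^\circ}$.

If $\tau\notin\T$, then $u=0$, and Lemma \ref{l:minor} shows that $\Psi(s,W^{(l)},V)=0$ for all $V$. If $\tau\in\T$, then Lemma \ref{l:minor}, \eqref{e:gammaorder} and \eqref{e:cond} give
\begin{align*}
\min_V\ \ord_{X=0}\Psi(s,W^{(l)},V)&=rc-uh+u\cdot u(\tau)-nr-\Sw(\pi\times\tau)\\
&=r\Sw(\pi)-\Sw(\pi\times\tau)-u\,(l-\Sw(\tau))\\
&=\Delta(\tau)-d_\pi(l).
\end{align*}
With \eqref{e:spectral}, this proves the equality in \eqref{e:local}.

\subsubsection{Character twists and fixed divisors}
Here $l\ge1$ is arbitrary. The groups $\OF/\p^k$ and $\Xc_k$ are filtered by the $\p^j/\p^k$ and the $\Xc_{k-j}$, with all successive indices equal to $q$. So we can fix a bijection $x\mapsto\mu_x$ between them with
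\[
\mu_0=1,\qquad\Sw(\mu_x\mu_{x'}^{-1})=(k-v(x-x'))^+\qquad(x,x'\in\OF).
\]
For an irreducible constituent $\varsigma$ of $\rho$, choose $x_\varsigma\in\OF$ minimising $\br(\varsigma\otimes\mu_x)$. Call the minimum $b$ and put $\theta_\varsigma=(k-b)^+$. By \S\ref{s:breaks} and minimality, $\br(\varsigma\otimes\mu_x)=\max(b,k-v(x-x_\varsigma))$. List each pair $(x_\varsigma,\theta_\varsigma)$ with multiplicity $\dim\varsigma$. Then \eqref{e:Deltamu} becomes
\begin{equation}\label{e:tree}
\Delta(\mu_x)=\sum_{i=1}^{n-u}\min\big(\theta_i,v(x-x_i)\big),\qquad\text{and}\qquad\kappa=\min_{x\in\OF}\sum_{x_i\equiv x\bmod\p}\min(1,\theta_i).
\end{equation}
Choose $\epsilon_i\in\bar F$ of valuation $\theta_i$, such that the residue of $\epsilon_i\varpi^{-\theta_i}$ lies outside $\OF/\p$ if $\theta_i\in\Z$. Then
\begin{equation}\label{e:poly}
\Delta(\mu_x)=v(P(x)),\qquad P(T)=\prod_i(T-x_i-\epsilon_i).
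\end{equation}

Put $\nu_q^\times(n)=m_0+\nu_q(m_0)$, where $m_0=\lfloor n/(q-1)\rfloor$. Then $\nu_p(n)=v_p(n!)$ and $\nu_p^\times(n)=v_p(M(n))$. The upper bounds in the next lemma are classical \cite{Po,Bh}.

\begin{lemma}\label{l:fixed}
Let $0\le m\le n$.
\begin{enumerate}
\item If $P\in\bar F[T]$ is monic of degree $m$, then $\min_{x\in\OF}v(P(x))\le\nu_q(m)$. The minimum is attained at some $x$ with $q^{v(x)}\le n+1$.
\item Each integer $e\in[0,\nu_q(m)]$ equals $\min_{x\in\OF}\sum_iv(x-x_i)$ for some non-zero $x_1,\dots,x_m\in\OF$.
\item For $x_1,\dots,x_m\in\OF$ we have $\min_{x\in\OF^\times}\sum_iv(x-x_i)\le\nu_q^\times(n)$. Each integer $e\in[0,\nu_q^\times(n)]$ is such a minimum with $m=n$ and all $x_i\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y_0=0,y_1,\dots,y_{q-1}$ represent $\OF/\p$. For $j=\sum j_tq^t$ in base $q$, put $y_j=\sum y_{j_t}\varpi^t$. Then $y_i\equiv y_j\bmod\p^t$ if and only if $q^t\mid i-j$. Each class modulo $\p^t$ contains at least $\lfloor j/q^t\rfloor$ of $y_0,\dots,y_{j-1}$, and the class of $y_j$ contains exactly that many. So $B_j(T)=\prod_{i<j}(T-y_i)/(y_j-y_i)$ maps $\OF$ to $\OF$, and its leading coefficient has valuation $-\nu_q(j)$.

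Write $P(T-y_{n+1})=\sum_{j\le m}c_jB_j(T)$. The matrix $(B_j(y_i))_{i,j\le m}$ is integral and unitriangular, whence
\[
\min_{x\in\OF}v(P(x))=\min_{i\le m}v(P(y_i-y_{n+1}))=\min_jv(c_j)\le v(c_m)=\nu_q(m).
\]
Finally, $q^{v(y_i-y_{n+1})}$ divides $n+1-i$.

(2) We induct on $m$. A translation makes all $x_i$ non-zero, so we ignore that condition. If $e=0$, take all $x_i$ equal. Otherwise put $m'=\min(e,\lfloor m/q\rfloor)$. Then $e-m'\le\nu_q(m')$, so some $x'_1,\dots,x'_{m'}$ have minimum $e-m'$. Take the points $y_j+\varpi x_i'$ with $0\le j<q$, and $m-qm'$ further points equal to $\varpi$.

(3) Some non-zero class modulo $\p$ contains at most $m_0$ of the $x_i$. Rescaling this class and applying (1) gives the bound. For the converse, repeat the construction in (2) with $m'=\min(e,m_0)$, using only $1\le j<q$ and $n-(q-1)m'$ further points equal to $\varpi$.
\end{proof}

\subsubsection{End of the proof}
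If $k=0$, then $\Delta_{\min}=\kappa=0$ and $\Delta$ vanishes on $\T$, so we are done. Let $k\ge1$. For $\tau\in\T$ with breaks $t_j$, formula \eqref{e:Delta} and \S\ref{s:breaks} give
\begin{equation}\label{e:lower}
\Delta(\tau)\ge\sum_iD_i,\qquad D_i=(k-b_i)^+-\sum_j(t_j-b_i)^+.
\end{equation}
A constituent of $\rho_\tau$ contributes zero to $\Sw(\rho\otimes\rho_\tau)-r\Sw(\rho)$ if it is tame, or if its break is less than every $b_i$.

\emph{The inequality in \eqref{e:local}.} If $\Sw(\tau)\le k-1$, then $\sum_j(t_j-b_i)^+\le(k-1-b_i)^+$. So $D_i\ge\min(1,(k-b_i)^+)$, and $\Delta(\tau)\ge\kappa$. If $\Sw(\tau)=k$, then by \eqref{e:cond} exactly one $t_j$ is positive. Thus $\rho_\tau$ is the sum of a character and a tame representation, and $\Delta(\tau)=\Delta(\mu)\ge\kappa$ for some $\mu\in\Xc_k$.

From now on let $n\ge3$.

\emph{Part (1).} By \eqref{e:poly} and Lemma \ref{l:fixed}(1), we have $\Delta_{\min}=\Delta(\mu_x)\le\nu_q(n)$ for some $x$ with $q^{v(x)}\le n+1$. If $\Sw(\mu_x)\ge l-r$, then $\mu_x\boxplus1\boxplus\dots\boxplus1\in\T$ and we are done. This is always so when $(n,q)\ne(3,2)$, because then $n+1<q^{n-1}$ and so $v(x)\le r-1$.

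There remains the case $(n,q)=(3,2)$ with $\Sw(\mu_x)\le k-2$. Here $k\ge2$ and $\Delta(\mu_x)\le1$. So all breaks of $\rho\otimes\mu_x$ are at least $k-1$, and they coincide with the $b_i$. Take a supercuspidal $\tau$ of $G_2$ with $a(\tau)=l$; these exist for every $l\ge2$ \cite{BH}. Both of its breaks equal $(k-1)/2<k-1$. Hence $\tau\in\T$ and $\Delta(\tau)=\sum_i(k-b_i)^+=\Delta_{\min}$.

\emph{Part (2).} By \eqref{e:tree} we have $\kappa\le n/q$, so $\kappa<q$ if $q^2>n$. Suppose $\kappa<q$, and take a class modulo $\p$ that realises $\kappa$. Fewer than $q$ of the $x_i$ in this class have $\theta_i>1$. So the class contains an $x$ that is incongruent to all of these modulo $\p^2$, and then $\Delta(\mu_x)=\kappa$. Now use $\kappa\le e_\pi(l)\le\Delta_{\min}$.

\emph{Part (3).} Put $A=\nu_q(n)$. By (2) we may assume $A\ge2$. We must show that $\Delta(\tau)\ge\Delta_{\min}$ for $\tau\in\T$. If at most one $t_j$ is $\ge A-1$, then only a character can contribute, and $\Delta(\tau)=\Delta(\mu)$ for some $\mu\in\Xc_k$. Otherwise \eqref{e:cond} gives $t_j\le k-A$ for all $j$, and there are three possibilities for each $i$.
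\begin{itemize}
\item If no $t_j$ exceeds $b_i$, then $D_i=(k-b_i)^+$.
\item If exactly one does, then $D_i=k-t_j\ge A$.
\item If at least two do, then $\sum_j(t_j-b_i)^+\le k+1-2(1+b_i)$ by \eqref{e:cond}, so $D_i\ge1+b_i\ge A$.
\end{itemize}
By \eqref{e:lower}, $\Delta(\tau)\ge\min(\Delta(1),A)\ge\Delta_{\min}$. \qed

\subsection{Examples}

\begin{example}\label{ex:two}
Let $n=2$. If $u=1$, then \eqref{e:tree} has one term and $e_\pi(l)=0$. If $u=0$, then $\T$ consists of the characters with Swan exponent $k$. So $e_\pi(l)=\min_{x\in\OF^\times}\Delta(\mu_x)\le\nu_q^\times(2)$, which is $3$, $1$ or $0$ according as $q=2$, $q=3$ or $q>3$. The values of this minimum are those listed in \cite{CS}.

To compare widths, let $a_1\ge a_2$ be the numbers $1+b_i$ together with $u$ zeros, and let $m$ be the conductor exponent of the central character. Then $d_\pi(l)=\max(0,l-a_2,2l-c)$. Either $a_2=c-m$, or $a_2=c/2\ge m$, or $c=1$. In each case $d_\pi(l)=\max(0,l+m-c,2l-c)$ for $0\le l\le c$. So $\delta(\ca)=\operatorname{lcm}(L^2,N,LM)/L^2$, where $M$ is the conductor of the nebentypus, as in \cite{CS}.
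\end{example}

\begin{example}
Let $n\ge3$. By Theorem \ref{t:local}(2) and \eqref{e:tree}, $e_\pi(l)>0$ if and only if the $x_i$ with $\theta_i>0$ meet every class modulo $\p$. So $e_\pi(l)=0$ if $\pi$ is tame or essentially square-integrable. For $n=3$ the index is $0$ or $1$, and it is $1$ exactly when $l\ge2$ and one of the following holds:
\begin{itemize}
\item $q=3$ and $\pi=\chi_1\boxplus\chi_2\boxplus\chi_3$ with $a(\chi_1)=a(\chi_2)=a(\chi_1\chi_2^{-1})=l>a(\chi_3)>0$;
\item $q=2$, some $b_i$ is less than $l-1$, and $\rho$ has a constituent of break $l-1$ whose break is lowered by a character twist.
\end{itemize}
\end{example}

\begin{example}\label{ex:five}
Let $F=\Q_2$, $l=4$ and $\pi=\mathrm{St}_2\boxplus\chi_1\boxplus\chi_2\boxplus\chi_3$, with unitary $\chi_i$ such that $a(\chi_1)=a(\chi_2)=4$ and $a(\chi_1\chi_2^{-1})=a(\chi_3)=3$. The $x_i$ represent $\Z/4\Z$ and all $\theta_i=3$, so $\Delta_{\min}=3$. But $\tau=\mu\boxplus\mu\boxplus1\boxplus1$ with $a(\mu)=2$ lies in $\T$ and has $\Delta(\tau)=2$. Thus $e_\pi(l)<\Delta_{\min}$.
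\end{example}

\begin{example}\label{ex:sharp}
Let $x_1,\dots,x_n\in\OF$ be non-zero, let $k$ be large, and put $\pi=\mu_{x_1}^{-1}\boxplus\dots\boxplus\mu_{x_n}^{-1}$. Then $u=0$, $b_i=k-v(x_i)$, $l\le c$ and
\[
\Delta(\mu_x)=\sum_i\min(k,v(x-x_i)).
\]
For $n\ge3$, Theorem \ref{t:local}(3) and Lemma \ref{l:fixed}(2) show that $e_\pi(l)$ takes every integer value in $[0,\nu_q(n)]$. For $n\ge2$, Lemma \ref{l:fixed}(3) shows that $\min_{x\in\OF^\times}\Delta(\mu_x)$ takes every integer value in $[0,\nu_q^\times(n)]$.
\end{example}

\section{Global results}

\subsection{Whittaker and Fourier expansions}\label{s:fourier}

Let $\pi$ be as in the introduction, put $r=n-1$, and use the standard additive character of $\Q\bs\A$. A \emph{newform} is a non-zero factorizable vector $\phi=\otimes_v\phi_v$ in $\pi$ such that every $\phi_p$ is a newvector. Its restriction to $\GL_n(\R)$ is $f$, and its Whittaker function factors as $W_\phi=W_\infty\prod_pW_{\pi_p}$. By \cite{Sh},
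\[
\phi(g)=\sum_{\xi\in N_r(\Q)\bs\GL_r(\Q)}W_\phi(\xi g).
\]
We have $f(\sigma^{-1}g)=\phi(g\sigma_{\mathrm f})$, where $\sigma_{\mathrm f}$ is the image of $\sigma$ in the finite adeles. This gives \eqref{e:fourier} with
\begin{equation}\label{e:product}
a_f(\xi;\ca)=\prod_pW_{\pi_p}(\xi\sigma).
\end{equation}
Another choice of $\sigma$ replaces $|a_f(\xi;\ca)|$ by $|a_f(\xi\xi_0;\ca)|$ for some $\xi_0\in\GL_r(\Z)$. So $e_f(\ca)$ depends only on $\ca$.

\subsection{Proofs of Theorems \ref{t:main2} and \ref{t:main}}

\begin{proof}[Proof of Theorem \ref{t:main2}]
Formula \eqref{e:formula} is \eqref{e:local}. Put $D=\prod_pp^{e_{\pi_p}(l_p)-d_{\pi_p}(l_p)}$, and let $\ca$ have denominator $L$.

Let $p\mid N$ and $c=v_p(N)$. The last row $(x',x_n)$ of $\sigma$ can be moved to $(p^{c-l_p}\eta_r,1)$ by $\Z_p^\times K_n(c)$. Indeed, an upper unipotent matrix and a scalar make $x_n=1$. We then use a lower unipotent matrix if $p^c\mid x'$, and an element of $K_r$ otherwise. Hence $\sigma\in\Z_p^\times\,n_pg_p\bar n_{l_p}K_n(c)$, where $g_p\in\GL_r(\Z_p)$ and $n_p$ has the form $\left(\begin{smallmatrix}1_r&*\\0&1\end{smallmatrix}\right)$. Therefore
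\[
|W_{\pi_p}(g\sigma)|=|W_p^{(l_p)}(gg_p)|\qquad(g\in\GL_r(\Q_p)).
\]
For $p\nmid N$ this holds with $g_p=1$. By \eqref{e:product} and the definition of the vanishing index, $a_f(\xi;\ca)\ne0$ implies $\det\xi\in D\Z$. It remains to show that $\det\xi=D$ occurs.

Let $n\ge3$. Then $r\ge2$, so $\det K_r(l_p)=\Z_p^\times$. Since $W_p^{(l_p)}$ is right $K_r(l_p)$-invariant, the set
\[
\Omega_p=\{g\in\SL_r(\Q_p):W_{\pi_p}(\diag(D,1,\dots,1)\,g\sigma)\ne0\}
\]
is non-empty. It is open, and it contains $\SL_r(\Z_p)$ if $p\nmid N$. By strong approximation, some $g\in\SL_r(\Q)$ lies in every $\Omega_p$. Then $\xi=\diag(D,1,\dots,1)g$ has $a_f(\xi;\ca)\ne0$. This works for every $\ca$ of denominator $L$.

For $n=2$ we choose the cusp, as in \cite{CS}. For $p\mid N$ take $\epsilon_p\in\Z_p^\times$ with $W_p^{(l_p)}(D\epsilon_p)\ne0$. Take an integer $y$ with $y\equiv p^{v_p(L)}\epsilon_p^{-1}\bmod N\Z_p$ for all $p\mid N$. Then $\sigma=\left(\begin{smallmatrix}1&0\\y&1\end{smallmatrix}\right)$ defines a cusp of denominator $L$ with $a_f(D;\ca)\ne0$.
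\end{proof}

For optimality we use a standard construction.

\begin{lemma}\label{l:global}
Let $S$ be a finite set of primes. For $p\in S$ let $\chi_{p,1},\dots,\chi_{p,n}$ be characters of $\Q_p^\times$ of finite order. Then there is a unitary cuspidal $\pi$ on $\GL_n(\A)$ with $\pi_p\simeq\chi_{p,1}\boxplus\dots\boxplus\chi_{p,n}$ for all $p\in S$.
\end{lemma}

\begin{proof}
Add to $S$ one prime, at which we prescribe $n$ distinct characters. Take a prime $\ell\notin S$ with $\ell\equiv1\bmod n$ that splits completely in $\Q(e^{2\pi i/n},p^{1/n}:p\in S)$. The subfield $K$ of degree $n$ in $\Q(e^{2\pi i/\ell})$ is cyclic, and every $p\in S$ splits completely in it. By \cite[Chapter X]{AT}, there is a finite order Hecke character of $K$ whose components above each $p\in S$ are the $\chi_{p,i}$. Its Galois conjugates are distinct, because of the added prime. So its automorphic induction is cuspidal, and it has the required local components \cite{AC,He2}.
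\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The divisibility follows from Theorem \ref{t:main2} and Theorem \ref{t:local}(1). Conversely, let $e\mid n!$. For each $p\le n$, Example \ref{ex:sharp} gives $\pi_p$ and $l_p\le a(\pi_p)$ with $e_{\pi_p}(l_p)=v_p(e)$. Take $\pi$ from Lemma \ref{l:global}, and any cusp of denominator $N/\prod_{p\le n}p^{l_p}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:mink}}

For a Dirichlet character $\chi=\prod_p\chi_p$ modulo $Q$, put
\[
G(\chi,m)=\sum_{b\bmod Q}\chi(b)e^{2\pi imb/Q},\qquad D_\chi(s)=\sum_{m\ge1}\lambda(m)G(\chi,m)m^{-s}.
\]
By orthogonality, the $L^\pm(s,b/Q)$ span the same space as the $D_\chi$ with $\chi(-1)=\pm1$. So we may work with the $D_\chi$. The Chinese remainder theorem gives
\[
D_\chi(s)\doteq L^Q(s,\Pi)\prod_{p\mid Q}Z_p(\zeta_pp^{-s}),\qquad Z_p(X)=\sum_{j\ge0}\lambda(p^j)G(\chi_p,p^j)X^j.
\]
Here $\Pi=\pi\otimes\bar\chi$, the Euler product $L^Q$ is over $p\nmid Q$, the $\zeta_p$ are roots of unity, and $G(\chi_p,\cdot)$ is taken modulo $p^{v_p(Q)}$. The functional equation of $\Pi$ reads
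\[
L^Q(s,\Pi)\doteq\gamma_\infty^\pm(s)\,L^Q(1-s,\tilde\Pi)\prod_{p\nmid Q}p^{-a(\pi_p)s}\prod_{p\mid Q}\gamma(s,\Pi_p,\psi_p).
\]
Expand each rational function of $p^{-s}$ about $p^{-s}=\infty$. This gives \eqref{e:dual}. By \eqref{e:gammaorder}, the least $\xi$ occurring in a non-zero $D_\chi$ is
\[
\prod_{p\nmid Q}p^{-a(\pi_p)}\prod_{p\mid Q}p^{-n-\Sw(\Pi_p)-\deg Z_p}=\frac1{N\delta_\pi(Q)}\prod_{p\mid Q}p^{e(\chi_p)},
\]
where, by \eqref{e:Deltamu},
\[
e(\chi_p)=\Delta(\mu)+u\,(k-\Sw(\mu))-\deg Z_p.
\]
In this formula $k=v_p(Q)-1$, $u=u(\pi_p)$, and $\mu\in\Xc_k$ is the character for which $\Pi_p$ is a tame twist of $\mu\pi_p$. The $\chi_p$ vary independently. So the number $e$ of the theorem is $\prod_{p\mid Q}p^{e_p}$, where $e_p$ is the minimum of $e(\chi_p)$ over the $\chi_p$ with $Z_p\ne0$.

If $\chi_p$ is non-trivial, then $G(\chi_p,p^j)\ne0$ exactly when $j=k-\Sw(\mu)$. If $\chi_p$ is trivial, then $G(\chi_p,p^j)$ is $0$, $-p^k$ or $(p-1)p^k$ according as $j<k$, $j=k$ or $j>k$. In that case $Z_p$ differs from $(p-1)p^k/E_{\pi_p}$ by a polynomial of degree at most $k$, and for $k=0$ it equals $(p-1)/E_{\pi_p}-p$. Hence:
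\begin{itemize}
\item $\deg Z_p\le k-\Sw(\mu)$ in all cases;
\item if $\Sw(\mu)=k$, then $Z_p\ne0$ and $\deg Z_p=0$;
\item if $\Sw(\mu)<k$ and $u=0$, then $Z_p=0$.
\end{itemize}
It follows that
\[
0\le e_p\le\min_{x\in\Z_p^\times}\Delta(\mu_x),
\]
with equality on the right if $u=0$. By \eqref{e:tree} and Lemma \ref{l:fixed}(3), $e_p\le\nu_p^\times(n)$. So $e\mid M(n)$.

Conversely, let $e\mid M(n)$. For each $p\le n+1$, Example \ref{ex:sharp} gives $\pi_p$ and $l_p$ with $u=0$ and $\min_{x\in\Z_p^\times}\Delta(\mu_x)=v_p(e)$. Take $\pi$ from Lemma \ref{l:global} and $Q=\prod_{p\le n+1}p^{l_p}$. \qed

\end{document}
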